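\documentclass[journal,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Ex}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\title{Optimal Frequency-Hopping Sequence Sets and Rotational Resolvable Designs of All Large Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the bounds of Lempel--Greenberger and Peng--Fan, a set of $L$ frequency-hopping sequences of length $n$ and Hamming correlation at most $\lambda$ needs more than $nL/(\lambda L+1)$ frequencies. Sets meeting this bound have been known mainly for lengths of special arithmetic form.

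This paper determines the least number of frequencies for all fixed $L$ and $\lambda$ and all sufficiently large $n$. The bound is attained apart from one parity obstruction, which costs exactly one more frequency. The sequences are read off from an array with prescribed entries and differences, and the array is completed using trades cut from a single ruler.

The same arrays give $1$-rotational resolvable Steiner $2$-designs, and $\Z$-cyclic whist and triplewhist tournaments, of all sufficiently large admissible orders.
\end{abstract}

\begin{IEEEkeywords}
absorption, frequency-hopping sequences, Golomb rulers, Kirkman triple systems, partitioned difference families, whist tournaments
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{I}{n} a frequency-hopping system, each user moves among the available frequencies according to a periodic sequence. The users are not synchronized, so two sequences should agree in few places under every cyclic shift, and so should a sequence and its own proper shifts. The basic question, which goes back to Lempel and Greenberger \cite{LG}, is how few frequencies make this possible. A closely related question is much older: when can all rounds of a schedule, such as Kirkman's schoolgirl walks or a whist tournament, be obtained by rotating the first round? Both questions ask for a partition of a cyclic group, or of several copies of it, whose parts have prescribed differences.

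We write $[m]$ for $\{1,\ldots,m\}$ and $G$ for the group $\Z_n$. The \emph{Hamming correlations} of sequences $s_1,\ldots,s_L\in[q]^{G}$ are the numbers
\[
C_{ij}(\tau)=|\{x\in G: s_i(x)=s_j(x+\tau)\}|.
\]
Such a correlation is \emph{nontrivial} if $i\ne j$ or $\tau\neq0$. The sequences form an \emph{$(n,L,\lambda)_q$-set} if every nontrivial correlation is at most $\lambda$. For $\lambda\ge1$, let $Q(n,L,\lambda)$ be the least $q$ for which an $(n,L,\lambda)_q$-set exists.

The first assertion below is a form of the Peng--Fan bound \cite{PF}, and for $L=1$ of the Lempel--Greenberger bound.

\begin{proposition}\label{bound}
Let $\lambda\geq1$ and $k=\lambda L+1$. If an $(n,L,\lambda)_q$-set exists, then $qk\ge nL+1$. If equality holds and $n$ is even, then $\lambda$ is even.
\end{proposition}

\begin{proof}
Let symbol $a$ occur $k_a$ times in all. The $L(nL-1)$ nontrivial correlations have sum $\sum_a k_a(k_a-1)$. Since $(k_a-k)(k_a-k+1)\ge0$, we have
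\[
(k-1)(nL-1)\ge\sum_a k_a(k_a-1)\ge (k-1)(2nL-qk).
\]
This gives $qk\geq nL+1$. In the case of equality, every nontrivial correlation equals $\lambda$. When $n$ is even, $C_{11}(n/2)$ is even, because $x$ is counted exactly when $x+n/2$ is.
\end{proof}

The Peng--Fan bound is usually written as
\begin{equation}\label{pf}
\lambda\ge\frac{(nL-q)n}{(nL-1)q}.
\end{equation}
With $\Delta=qk-nL$, this reads $n\Delta\ge\lambda q$. As $\lambda q=n+(\Delta-q)/L$, for $\lambda\geq 1$ it holds exactly when $\Delta\ge1$.

A \emph{Steiner $2$-design} $S(2,k,v)$ is a family of $k$-subsets (\emph{blocks}) of a $v$-set that covers each pair exactly once. It is \emph{resolvable} if its blocks are divided into \emph{parallel classes}, each of which partitions the $v$-set. A resolvable design is \emph{$1$-rotational} if it has an automorphism that preserves the resolution, fixes one point, and permutes the other points in a single cycle.

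\subsection{Problem Status and Contribution}

Fuji-Hara \emph{et al.} \cite{FMM} recast the construction of hopping sequences in terms of difference packings that partition $G$. Direct constructions for small correlation appear in \cite{FMM,GFM}. The known optimal families of larger correlation come from finite fields, cyclotomy and product constructions (see \cite{CC,GMY,ZCTY,BJ} and their references), and they impose arithmetic conditions on $n$, typically on its prime divisors. Standard theorems on nearly perfect matchings give $Q(n,L,\lambda)$ up to a factor $1+o(1)$. We know of no earlier result that gives its exact value for all large $n$ and general $L$ and $\lambda$.

Resolvable Steiner $2$-designs exist for all large admissible orders by the theorem of Ray-Chaudhuri and Wilson \cite{RW}, which provides no symmetry. The known $1$-rotational families again rest on finite fields and products \cite{Moore,BZ}. Even for $k=3$, the first congruence classes of orders admitting designs with at least $v-3$ automorphisms were found only in 2021, using groups with three fixed points \cite{BBGRT}. For related work without the partition requirement, see the exact result for block size four in \cite{ZFW} and the approximate group-invariant packings in \cite{Chee}.

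We prove the following two theorems.

\begin{mainthm}\label{main1}
Fix $L,\lambda\ge1$ and let $k=\lambda L+1$. For all sufficiently large $n$,
\[
Q(n,L,\lambda)=\lfloor nL/k\rfloor+1,
\]
unless $n$ is even, $\lambda$ is odd and $k\mid nL+1$. In that case $Q(n,L,\lambda)=\lfloor nL/k\rfloor+2$.
\end{mainthm}

\begin{mainthm}\label{main2}
Fix $k\ge2$. For all sufficiently large $v$, a $1$-rotational resolvable $S(2,k,v)$ exists if and only if
\begin{enumerate}
\item $v\equiv k\pmod{k(k-1)}$, and
\item $\frac{v-1}{k-1}\equiv0$ or $1\pmod4$ when $k\equiv3\pmod4$.
\end{enumerate}
\end{mainthm}

In particular, Kirkman's problem has a $1$-rotational solution for every large $v\equiv3,9\pmod{24}$. In Section~\ref{whist} we also settle the existence problem for $\Z$-cyclic whist tournaments for all large orders.

We borrow the cutting of a ruler from the method of Chee, Dau, Ling and Ling \cite{CDLL} for constant-composition codes. They develop a base codeword cyclically, record its support in an array subject to conditions on residue classes and differences, and meet the difference conditions by cutting one Golomb ruler into pieces. Their base codewords have bounded weight. A hopping sequence is a base codeword of full weight, so our arrays must use every position and almost every permitted difference. We use the pieces of a ruler to build \emph{trades}, that is, pairs of small arrays with nearly the same entries and differences. The trades turn an almost complete array into a complete one.

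This last step is an instance of the absorbing method \cite{RRS}, and several of its ingredients are borrowed. We use Montgomery's template \cite{Mont}, which M\"uyesser and Pokrovskiy \cite{MP} applied to partition problems in groups. The four-term relations below are those of Graver--Jurkat and Wilson \cite{GJ,Wil}. The splitting and cancelling of signed solutions follows Keevash \cite{Kee,Kee2}, and zero-sum configurations for linear forms were used by Bowtell and Keevash \cite{BK}. The lattice bookkeeping is in the spirit of \cite{Han}, and Lemma~\ref{frac} plays the role of regularity boosting in \cite{GKLO}.

\section{Cyclic Development}

\subsection{Hopping Sequences}

Let $X=G\times[L]$. A \emph{point} $(x,l)\in X$ has \emph{coordinate} $x$ and \emph{label} $l$, and $G$ acts on $X$ by translating coordinates. A list of $L$ sequences assigns a symbol to each point, and the points with a common symbol form a \emph{class}. For even $n$, the orbit of a pair $\{(0,l),(n/2,l)\}$ is called a \emph{half orbit}.

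A nontrivial correlation $C_{ij}(\tau)$ counts the pairs in the orbit of $\{(0,i),(\tau,j)\}$ that lie inside a class, and it counts them twice if the orbit is a half orbit. Thus an $(n,L,\lambda)_q$-set is the same as a family of classes with the following properties.
\begin{itemize}
\item[(C1)] There are at most $q$ classes, and they partition $X$.
\item[(C2)] Each orbit of pairs has at most $\lambda$ members inside classes, and each half orbit has at most $\lambda/2$.
\end{itemize}

\begin{example}
The classes $\{0,1,3\}$, $\{4,5,7\}$, $\{2,6\}$ of $\Z_8$ give the sequence $11312232$, which is an $(8,1,2)_3$-set.
\end{example}

\subsection{Rotational Designs}

Let $n=v-1=(k-1)u$, and let $H=uG$ be the subgroup of order $k-1$. Consider the following conditions on a family of $k$-subsets of $G$, called \emph{base blocks}.
\begin{itemize}
\item[(C3)] Their differences cover each element of $G\setminus H$ once, and no element of $H$.
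\item[(C4)] Their entries represent each nonzero residue class modulo $u$ once, and do not represent the zero class.
\end{itemize}

\begin{lemma}\label{develop}
Base blocks satisfying (C3) and (C4) yield a $1$-rotational resolvable $S(2,k,v)$.
\end{lemma}

\begin{proof}
By (C4), the block $H\cup\{\infty\}$ and the translates of the base blocks by multiples of $u$ partition $G\cup\{\infty\}$. Translate this parallel class by $0,1,\ldots,u-1$. The translates of $H\cup\{\infty\}$ cover once each pair that contains $\infty$ or has its difference in $H$. By (C3), the other blocks cover the remaining pairs once. Adding $1$ permutes the parallel classes.
\end{proof}

\begin{example}
For $k=3$ and $v=9$, the base block $\{2,3,5\}$ gives the parallel class $\{\infty,0,4\}$, $\{2,3,5\}$, $\{6,7,1\}$.
\end{example}

\section{Arrays with Prescribed Entries and Differences}

One kind of array covers both sets of conditions. Fix integers $k\ge2$ and $L,h\ge1$. Fix also a colouring of the edges of $K_k$ in which each colour $\kappa$ occurs on $\lambda_\kappa khL/2$ edges, where $\lambda_\kappa$ is a positive integer. Implied constants depend only on these data. Let $n$ be a large multiple of $h$, and let $H\le G$ have order $h$.

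A \emph{point item} is an $H$-orbit on $X$. A \emph{pair item} is a colour together with a $G$-orbit of unordered pairs $\{p,p'\}$ of points, where $p=p'$ is allowed. A pair item is \emph{pure} if its two labels agree, and \emph{mixed} otherwise. A pure item is specified by its colour, its label and its difference $\pm d$. It is \emph{singular} if $d\in H$ or $2d=0$. All other items are \emph{regular}. There are $O(1)$ singular items.

A \emph{row} is a $k$-tuple of points, whose pairs of positions carry the fixed colouring. We may renumber the positions, provided that the colours move with them. A row has
\[
r=k+\binom k2
\]
items, one for each position and one for each pair of positions. It is \emph{proper} if these items are regular and distinct.

Take one copy of each point item and $\lambda_\kappa$ copies of each pair item of colour $\kappa$. The copies are called \emph{tokens}, and they form a set $\Omega$ of size $\Theta(n)$. A \emph{marked row} is a row with a token chosen for each of its $r$ items.

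\begin{definition}
For $V\subseteq\Omega$, a \emph{$V$-array} is a list of proper marked rows in which each token of $V$ occurs exactly once and no other token occurs.
\end{definition}

The \emph{type} of a point item consists of its label and the class of its coordinate in $G/(H+2G)$. The type of a pair item consists of its colour, its unordered pair of labels, and the class of its difference in $G/2G$. Tokens inherit types and regularity from their items. There are $O(1)$ types, each with $\Theta(n)$ tokens.

Let $\bt(V)$ be the vector that counts the tokens of each type in $V$. The corresponding vector for the items of a row is its \emph{profile}. Let $\Lambda$ be the lattice generated by the profiles. The set of profiles depends on $n$ only through the parities of $n$ and $n/h$.

\begin{theorem}\label{array}
There is an $\varepsilon>0$ such that the following holds for all sufficiently large $n$. Let $V$ be a set of regular tokens with $|\Omega\setminus V|\le\varepsilon n$. Then a $V$-array exists if and only if $\bt(V)\in\Lambda$.
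\end{theorem}

Necessity is clear. Sufficiency is proved in Sections~\ref{trades} and~\ref{completion}. The next lemma makes the condition easy to check. Each pair token has two \emph{ends}, which carry its two labels.

\begin{lemma}\label{lattice}
Suppose that there is only one colour, and that $V$ has $P_l$ point tokens of label $l$. Choose a representative point for each point token. Then $\bt(V)\in\Lambda$ if the following hold.
\begin{itemize}
\item[(D1)] $k$ divides $\sum_l P_l$.
\item[(D2)] For each $l$, the pair tokens of $V$ have $(k-1)P_l$ ends of label $l$.
\item[(D3)] If $n$ is even, the number of pair tokens of odd difference is congruent modulo $2$ to $k-1$ times the number of representatives of odd coordinate.
\end{itemize}
\end{lemma}

\begin{proof}
Let $T=[L]\times(G/2G)$. The \emph{record} of a row is a pair $(P,E)$. Here $P\in\Z^T$ counts its points in each class of $T$, and $E$ is the multigraph on $T$ formed by its pairs. A loop adds two to the degree. Let $\Lambda'$ be the group generated by the records, so that multiplicities may be negative. The natural homomorphism taking records to profiles maps $\Lambda'$ onto $\Lambda$.

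We claim that $(P,E)\in\Lambda'$ whenever
\begin{equation}\label{deg}
k\mid\textstyle\sum_\alpha P_\alpha,\qquad \deg_E(\alpha)=(k-1)P_\alpha\quad(\alpha\in T).
\end{equation}
Records satisfy (\ref{deg}), and their first components generate all vectors whose sum is divisible by $k$. So we may assume that $P=0$. Four rows that differ only in their first two positions show that
\[
(0,\ \alpha\beta-\alpha\beta'-\alpha'\beta+\alpha'\beta')\in\Lambda'
\]
for all $\alpha,\alpha',\beta,\beta'\in T$. Fix $o\in T$. These relations let us replace each edge $\alpha\beta$ by $\alpha o+\beta o-oo$, without changing degrees. Afterwards every edge contains $o$ and every degree is zero, so $E=0$. This proves the claim.

Now represent each pair token of $V$ by any pair in its orbit. With the chosen points, this gives a pair $(P,E)$ that maps to $\bt(V)$. For odd $n$, (D1) and (D2) are exactly (\ref{deg}).

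For even $n$, put $\eta_l=\deg_E(l,1)-(k-1)P_{(l,1)}$. By (D3), $\sum_l\eta_l$ is even. Adding the edge $(l,1)(l',1)$ and subtracting the edge $(l,0)(l',0)$ does not change the image of $(P,E)$. It adds $\mathbf e_l+\mathbf e_{l'}$ to $\eta$, where $l=l'$ is allowed. These vectors generate all integer vectors of even sum, so we can make $\eta=0$. Then (D2) gives the degree condition at each $(l,0)$ as well.
\end{proof}

\section{Trades from a Ruler}\label{trades}

We work in the free abelian group on the items. For a row $B$, let $\partial B$ be the sum of its items. For a family $\cN$ of rows, let $\partial\cN=\sum_{B\in\cN}\partial B$. A set of items is identified with its sum.

\subsection{Signed Solutions}\begin{lemma}\label{extend}
Suppose that one point, or two points forming a regular pair, have been placed in a row. Choose the remaining points one at a time, with any prescribed labels. At each step, all but $O(1)$ coordinates keep the items regular and distinct.
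\end{lemma}

\begin{proof}
The initial items are regular and distinct. For a new point $p$, only $O(1)$ coordinates make one of its items singular or equal to an earlier item. Suppose that $\{p,p'\}$ and $\{p,p''\}$ lie in one orbit, where $p'\ne p''$. The translation between them must take $p$ to $p''$ and $p'$ to $p$. This determines twice the coordinate of $p$, and so excludes at most two values.
\end{proof}

In particular, every profile belongs to a proper row. Call an element of the free group \emph{short} if it is a sum of $O(1)$ terms $\pm\partial B$ with $B$ proper.

\begin{lemma}\label{exchange}
If $e$ and $e'$ are regular items of the same type, then $e-e'$ is short. Consequently, any sum of $r$ regular items whose type vector is a profile is short.
\end{lemma}

\begin{proof}
Fix a colour, and write $\langle p,o\rangle$ for the item of the pair $\{p,o\}$ in that colour. We first show that
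\begin{equation}\label{four}
\langle p,o\rangle-\langle p,o'\rangle-\langle p',o\rangle+\langle p',o'\rangle
\end{equation}
is short whenever its four terms are regular. Put the four pairs in two positions joined by the given colour. By Lemma~\ref{extend}, one choice of the other $k-2$ points makes all four rows proper. Their alternating sum is (\ref{four}).

\emph{Pure items.} Let $e,e'$ have differences $\pm a,\pm b$. Since the types agree, $a-b=2y$ for some $y\in G$. Take $p,p',o,o'$ with the label of $e$ and with coordinates $0$, $a-y$, $y$, $-y$. The first two terms of (\ref{four}) cancel, and the other two give $e-e'$. The difference $y$ is regular unless $a-b\in2H$. In that case, pass through a third regular item of the same type whose difference $c$ satisfies $a-c,\,b-c\notin2H$.

\emph{Mixed items.} Write $e=\langle p,o\rangle$ and $e'=\langle p',o\rangle$, where $p$ and $p'$ have the same label and congruent coordinates modulo $2G$. Choose $o'$ with the label of $p$ so that $\langle p,o'\rangle$ and $\langle p',o'\rangle$ are regular. These are pure items of the same type, so the previous case and (\ref{four}) apply.

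\emph{Point items.} Choose representatives $p,p'$ of $e,e'$ with congruent coordinates modulo $2G$. By Lemma~\ref{extend}, there are proper rows $B,B'$ that differ only in that $p$ is replaced by $p'$. Then $\partial B-\partial B'$ equals $e-e'$ plus $k-1$ differences of pair items of equal type.

For the last assertion, start from a proper row of the given profile and exchange its items one at a time.
\end{proof}

\subsection{Cutting the Ruler}

A signed solution may use an item several times, or use an item that is unavailable. We remove both defects with a ruler.

Let $\varphi_1,\ldots,\varphi_r$ be the linear forms $x_a$ and $x_a-x_b$ $(a<b)$ in the $k$ coordinates of a row. Once labels and colours are fixed, the $i$th item of a row is determined by the value of $\varphi_i$.

\begin{lemma}\label{ruler}
There are vectors $g_1,\ldots,g_r\in\Z^k$ such that, for each $i$, we have $\varphi_i(g_i)=0$ and the numbers
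\[
\Bigl|\sum_{j\in J}\varphi_i(g_j)\Bigr|,\qquad J\subseteq[r]\setminus\{i\},
\]
are distinct.
\end{lemma}

\begin{proof}
The marks $3,3^2,\ldots,3^{rk}$ form a Golomb ruler with a stronger property: they satisfy no nontrivial linear relation with coefficients in $\{0,\pm1,\pm2\}$. Cut this ruler into $r$ pieces of $k$ marks, and regard the $j$th piece as a vector. If $\varphi_j=x_a$, replace its $a$th entry by $0$. If $\varphi_j=x_a-x_b$, replace its $b$th entry by its $a$th entry. Call the result $g_j$.

Then $\varphi_j(g_j)=0$. For $i\ne j$, the number $\varphi_i(g_j)$ is a nontrivial combination of the marks of piece $j$ with coefficients in $\{0,\pm1\}$. If $J\ne J'$, the sum and the difference of the corresponding totals are combinations of marks with coefficients in $\{0,\pm1,\pm2\}$. Both involve a piece in $J\triangle J'$ nontrivially, so neither vanishes.
\end{proof}

\begin{lemma}[Trades]\label{trade}
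There is a $\delta_1>0$ such that the following holds for large $n$ and every set $F$ of at most $\delta_1n$ items.
\begin{enumerate}
\item Let $B$ be a proper row. There are families $\cN^+,\cN^-$ of $O(1)$ proper rows and a set $A$ of items with
\[
\partial\cN^+=\partial B+A,\qquad\partial\cN^-=A.
\]
Each row of $\cN^+$ contains at most one item of $B$.
\item Let $B,B'$ be proper rows with exactly one item $e$ in common. There are families $\cN^+,\cN^-$ of $O(1)$ proper rows and a set $A$ of items with
\[
\partial\cN^+=\partial B-e+A,\qquad\partial\cN^-=\partial B'-e+A.
\]
\end{enumerate}
In both cases, $A$ avoids $F$ and the items of the given rows.
\end{lemma}

\begin{proof}
Let $\theta\in G$ be a parameter. For $J\subseteq[r]$, let $B^J$ be the row obtained by adding $\theta\sum_{j\in J}g_j$ to the coordinate vector of $B$. Write $e_i(B,J)$ for its $i$th item. Since $\varphi_i(g_i)=0$, this item depends only on $J\setminus\{i\}$.

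For 1), let $J$ range over the nonempty subsets of $[r]$. Put $B^J$ in $\cN^+$ if $|J|$ is odd, and in $\cN^-$ otherwise. The $i$th item of $B$ occurs in $B^{\{i\}}$. Every other item has the form $e_i(B,J)$ with $i\notin J\neq\emptyset$. It occurs in $B^J$ and $B^{J\cup\{i\}}$, which lie on opposite sides. Let $A$ be the list of these items.

For 2), renumber the positions of $B'$ so that $e$ arises from the same form $\varphi_j$ in both rows. Do this so that the labels in the positions involved agree, and so do the values of $\varphi_j$ (modulo $H$, for a point item). Then $e_j(B,J)=e_j(B',J)$ for all $J$. Let $J$ range over the nonempty subsets of $[r]\setminus\{j\}$. For odd $|J|$, put $B^J$ in $\cN^+$ and $B'^J$ in $\cN^-$. For even $|J|$, do the opposite. The items of $B$ other than $e$ occur in $\cN^+$, and those of $B'$ other than $e$ occur in $\cN^-$. The remaining items are
\begin{itemize}
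\item $e_i(B,J)$ and $e_i(B',J)$, for $i\ne j$ and $i\notin J$;
\item $e_j(B,J)=e_j(B',J)$.
\end{itemize}
Each occurs once on each side. Let $A$ be the list of these items.

It remains to choose $\theta$. Each entry of $A$ arises from an item of a given row, its \emph{root}, by changing the value $c$ of the form to $c+\alpha\theta$. By Lemma~\ref{ruler}, $\alpha$ is a nonzero integer of size $O(1)$. Hence only $O(|F|+1)$ values of $\theta$ make some entry singular, a member of $F$, or an item of a given row.

Two entries coincide precisely when their kinds, labels and colours agree and one of at most two equations
\[
c+\alpha\theta=\pm(c'+\alpha'\theta)
\]
holds, taken modulo $H$ for point items. The permitted signs depend only on the kinds and labels. If $\theta$ does not cancel from the equation, there are $O(1)$ solutions. If it cancels and the equation holds, then it holds at $\theta=0$. So the roots coincide, and $|\alpha|=|\alpha'|$. Equal roots have the same index $i$, and they come from the same row unless they equal $e$. Lemma~\ref{ruler} then shows that the two entries have the same set $J$, so they are the same entry of the list.

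Thus $O(|F|+1)$ values of $\theta$ are excluded in total. This is less than $n$ if $\delta_1$ is small.
\end{proof}

\begin{proposition}\label{absorb}
Let $S$ be a set of $r$ regular tokens such that $\bt(S)$ is a profile, and let $F$ be a set of at most $\delta_1n/2$ tokens. For large $n$, there is a set $A$ of $O(1)$ regular tokens, disjoint from $F\cup S$, such that both an $A$-array and an $(A\cup S)$-array exist.
\end{proposition}

\begin{proof}
By Lemma~\ref{exchange}, the sum of the items of $S$, with multiplicity, is a signed sum of $O(1)$ proper rows. Call the items of these rows \emph{old}. Whenever we apply Lemma~\ref{trade}, we forbid the items underlying $F$ and all items used so far.

Apply part 1) of that lemma to each row of the signed sum. For a positive row, put $\cN^+$ into a family $\cM^+$ and $\cN^-$ into a family $\cM^-$. For a negative row, do the opposite. Now $\partial\cM^+-\partial\cM^-$ is the sum of the items of $S$. Every item used that is not old occurs once on each side, and every row contains at most one old item.

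Pair each occurrence of an old item in $\cM^-$ with a different occurrence of the same item in $\cM^+$. The unpaired occurrences in $\cM^+$ correspond to the tokens of $S$. Two paired rows $B\in\cM^+$ and $B'\in\cM^-$ come from different applications of the lemma, so they share only their old item. Using part 2), replace $B$ by $\cN^+$ and $B'$ by $\cN^-$.

After all these replacements, only the unpaired occurrences of old items remain. Mark them with the tokens of $S$. Every other item used occurs once in $\cM^+$ and once in $\cM^-$. Choose one token for each such item, and let $A$ be the set of these tokens.
\end{proof}

\section{Completing the Array}\label{completion}

We use two published results. A \emph{fractional matching} of a hypergraph is a nonnegative weighting of its edges in which each vertex receives total weight at most one.

\begin{theorem}[Kahn {\cite{Kahn}}]\label{kahn}
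For every $r$ and $\zeta>0$ there is an $\eta>0$ with the following property. Suppose that an $r$-uniform hypergraph has a fractional matching of total weight $W$ in which the edges through any two distinct vertices have total weight at most $\eta$. Then it has a matching of size at least $(1-\zeta)W$.
\end{theorem}

\begin{theorem}[Montgomery {\cite{Mont}}]\label{template}
For all large $m$, there is a bipartite graph of maximum degree at most $100$, with parts $U$ and $Y\sqcup Z$, where $|U|=3m$ and $|Y|=|Z|=2m$, such that for each $m$-subset $Y'\subseteq Y$ there is a perfect matching between $U$ and $Y'\cup Z$.
\end{theorem}

\subsection{Almost Complete Arrays}

Choose a marked row $\beta$ at random, by taking its $k$ points independently and uniformly from $X$, and then its tokens independently and uniformly. Write $\beta_1,\ldots,\beta_r$ for its tokens. The \emph{pattern} of $\beta$ consists of its labels and its coordinates modulo $2G$. Each pattern has probability $\Theta(1)$ and determines the types of the $\beta_i$. Put $\rho=kh/(nL)$. We record three facts.

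\begin{itemize}
\item[(F1)] $\sum_i\Pr(\beta_i=e)=\rho$ for each regular token $e$.
\end{itemize}
For a point token this is immediate. For a pair token of colour $\kappa$, each of the $\lambda_\kappa khL/2$ pairs of positions of that colour contributes $2/(\lambda_\kappa nL^2)$.

\begin{itemize}
\item[(F2)] Given the pattern, the $\beta_i$ are pairwise independent. Each takes all regular tokens of its type with a common probability $\Theta(1/n)$, and any other token with probability $O(1/n)$.
\end{itemize}
Indeed, the coefficient matrix of any two of the forms has a $2\times2$ minor equal to $\pm1$. So, given the pattern, their values are uniform on a coset of $2G\times2G$. It also follows that a token lies in $O(n^{k-1})$ proper marked rows, and two tokens lie together in $O(n^{k-2})$.

\begin{itemize}
\item[(F3)] Given the pattern and a regular value of one $\beta_i$, the row is proper with probability $1-O(1/n)$.
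\end{itemize}
This follows from Lemma~\ref{extend}.

\begin{lemma}\label{frac}
There is a $\delta>0$ with the following property. Let $W$ be a set of regular tokens with $|\Omega\setminus W|\le\delta n$ and $\bt(W)\in\Lambda$. Then all but $o(n)$ tokens of $W$ can be covered by disjoint proper marked rows inside $W$.
\end{lemma}

\begin{proof}
Call $\beta$ \emph{good} if it is proper and its tokens lie in $W$. For a real function $w$ on marked rows and for $e\in W$, put
\[
(Dw)(e)=\rho^{-1}\sum_i\Ex\bigl[w(\beta)\,1_{\beta\text{ good}}\,1_{\beta_i=e}\bigr].
\]
Let $D_0w$ be given by the same expression without the factor $1_{\beta\text{ good}}$, for all $e\in\Omega$. All norms are maximum norms. By (F2) and (F3), for large $n$ we have
\begin{equation}\label{restrict}
Dw=D_0w+O(\delta\|w\|)\quad\text{on }W.
\end{equation}

Let $\cD$ be the space of real functions on $W$ whose vector of sums over the types lies in the real span of the profiles. It contains every $Dw$. It also contains the constant function $1$, because $\bt(W)\in\Lambda$.

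Take $d\in\cD$ with $\|d\|=1$, and write its vector of type sums as $\sum_\pi c_\pi\pi$, where $\pi$ runs over the profiles and $c_\pi=O(n)$. For $\beta$ of profile $\pi$, put
\[
g(\beta)=\rho c_\pi/\Pr(\text{the profile is }\pi)=O(1).
\]
The type sums of $D_0g$ over $\Omega$ equal those of $d$ over $W$. Let $f=d-D_0g$ on $W$, and $f=0$ elsewhere. Then $f=O(1)$, and each type sum of $f$ is $O(\delta n)$. Set
\[
w(\beta)=g(\beta)+\sum_jf(\beta_j).
\]
In $(D_0w)(e)$, the terms with $j=i$ contribute $f(e)$, by (F1). The terms with $j\neq i$ contribute $O(\delta)$, by (F2). With (\ref{restrict}), this gives $\|w\|=O(1)$ and $\|Dw-d\|=O(\delta)$.

For small $\delta$, the error $d-Dw\in\cD$ has norm at most $1/2$. Iterating and summing, we find for every $d\in\cD$ an exact solution of $Dw=d$ with $\|w\|=O(\|d\|)$. Apply this to $d=1-D1$, which has norm $O(\delta)$ by (F1) and (\ref{restrict}). Adding $1$ to the solution gives a function $w$ with $Dw=1$ and $1/2\le w\le2$.

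Give each good marked row $b$ the weight $\rho^{-1}w(b)\Pr(\beta=b)$, adding the weights of rows with the same token set. Every token of $W$ receives total weight one. By (F2), every pair of tokens receives $O(1/n)$. Theorem~\ref{kahn} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{array}}

Choose a small $\varepsilon$ with $2\varepsilon\le\min\{\delta,\delta_1/2\}$. Then choose $\gamma>0$ small in terms of $\varepsilon$, and $\gamma'>0$ small in terms of $\gamma$. Let $n$ be large and suppose that $\bt(V)\in\Lambda$.

\emph{Step 1: a reserve.} By (F2) and (F3), each $e\in V$ lies in $\Theta(n^{k-1})$ proper marked rows inside $V$. Likewise, each profile belongs to $\Theta(n^k)$ such rows. Form $Y_0$ by keeping each token of $V$ independently with probability $\gamma$.

Changing the status of one token changes the number of rows through $e$ whose other tokens lie in $Y_0$ by $O(n^{k-2})$. It changes the number of rows of a given profile inside $Y_0$ by $O(n^{k-1})$. By the bounded differences inequality \cite{McD}, each of these $O(n)$ numbers is at least half its mean, except with probability exponentially small in $n$. We may also assume that $|Y_0|\le2\gamma|\Omega|$. The same two bounds on the effect of a token now give a constant $c=c(\gamma)>0$ such that, for every set $F$ of at most $cn$ tokens:
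\begin{itemize}
\item[(R1)] each $e\in V$ lies in a proper marked row whose other tokens are in $Y_0\setminus F$;
\item[(R2)] each profile belongs to a proper marked row inside $Y_0\setminus F$.
\end{itemize}

Let $m=\lceil2\gamma|\Omega|\rceil$ and $M=\lfloor\gamma'n\rfloor$. Let $\sigma$ be the sum of all the profiles, and let $\mathbf 1$ be the all-one vector. Enlarge $Y_0$ to a set $Y\subseteq V$ with
\[
\bt(Y)=m\mathbf1+M\sigma.
\]
Since $\gamma'$ is small, $Y$ has at most $2m$ tokens of each type.

\emph{Step 2: an absorber.} For each type $\tau$, take a copy of the graph in Theorem~\ref{template}. Identify the tokens of type $\tau$ in $Y$ with vertices of its flexible part, and delete the other vertices of that part. Identify its part $Z$ with $2m$ new tokens of type $\tau$.

For each vertex $\xi$ in its part $U$, choose a set $S_\xi$ of $r-1$ new tokens whose types, together with $\tau$, form a profile. For each edge $\xi y$, let $A_{\xi y}$ be the set given by Proposition~\ref{absorb} for $S_\xi\cup\{y\}$. Each choice is made inside $V$ and avoids $Y$ and all earlier choices. This is possible because only $O(\gamma n)\le\varepsilon n$ tokens are used in total.

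Let $A$ be the union of all the sets $Z$, $S_\xi$ and $A_{\xi y}$. We claim that
\begin{equation}\label{flex}
\begin{gathered}
\text{an $(A\cup Y')$-array exists}\\
\text{whenever $Y'\subseteq Y$ and $\bt(Y')=m\mathbf1$.}
\end{gathered}
\end{equation}
For each type, take the matching given by Theorem~\ref{template}. Use the array on $A_{\xi y}\cup S_\xi\cup\{y\}$ if $\xi y$ is in the matching, and the array on $A_{\xi y}$ otherwise. This proves (\ref{flex}). In particular, $\bt(A)+m\mathbf1\in\Lambda$.

\emph{Step 3: the remaining tokens.} Let $W=V\setminus(A\cup Y)$. Then $|\Omega\setminus W|\le\delta n$, and
\[
\bt(W)=\bt(V)-(\bt(A)+m\mathbf1)-M\sigma\in\Lambda.
\]
By Lemma~\ref{frac}, disjoint rows inside $W$ cover all but $o(n)$ of its tokens. Cover the others one at a time by (R1), keeping all rows disjoint. This uses a set $Y_1\subseteq Y$ of $o(n)$ tokens.

\emph{Step 4: balancing the types.} The set $W\cup Y_1$ is a disjoint union of rows, so $\bt(Y_1)\in\Lambda$. Express a fixed basis of $\Lambda$ in terms of the profiles. This gives $\bt(Y_1)=\sum_\pi z_\pi\pi$ with integers $z_\pi=o(n)$.

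For each profile $\pi$, use (R2) to remove $M-z_\pi\ge0$ further disjoint rows of that profile from $Y\setminus Y_1$. This is possible because only $O(\gamma'n)\le cn$ tokens of $Y$ are ever removed. The set $Y'$ that remains has $\bt(Y')=m\mathbf1$, and (\ref{flex}) completes the array. \hfill$\square$

\section{Proofs of the Main Theorems}

\subsection{Proof of Main Theorem~\ref{main1}}

Let $q$ be the value asserted for $Q(n,L,\lambda)$. Proposition~\ref{bound} shows that no smaller value is possible. Put $s=qk-nL$. Then $1\le s\le k+1$, and if $s=1$ and $n$ is even, then $\lambda$ is even.

We use $h=1$ and a single colour, for which $\lambda_\kappa=\lambda$. We place a bounded number of classes by hand, and obtain the others as the rows of an array.

Take a fixed Golomb ruler with enough marks, multiply it by $4$, and cut it into pieces of $k-1$ marks, as in \cite{CDLL}. From $s$ of the pieces, form $s$ \emph{small classes}, by giving each label to $\lambda$ of the marks.

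If $s=1$ and $n$ is even, also form $\lambda/2$ \emph{special classes} for each label $l$. A special class consists of a further piece, with all marks labelled $l$, and one more point $(x+n/2,l)$, where $x$ is a mark of the piece. The special classes contain $\lambda/2$ pairs from each half orbit.

For large $n$, all these classes are disjoint. By the ruler property, their pairs outside the half orbits lie in distinct regular orbits. Both statements remain true if one coordinate in a small class is increased by $1$.

Start with all regular tokens, and remove one token for each point and each regular pair of these classes. The number of point tokens left is congruent to $nL+s\equiv 0\pmod k$, so (D1) holds.

Define the \emph{surplus} of a label as the number of its ends, minus $k-1$ times the number of its point tokens. Let $c=1$ for odd $n$ and $c=2$ for even $n$. Initially the surplus of each label is
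\[
\lambda(nL-c)-(k-1)n=-c\lambda.
\]
A small class raises every surplus by $\lambda$. A special class raises the surplus of its own label by $2$. Hence every surplus is now zero if special classes are present, and $\lambda(s-c)\ge0$ otherwise.

In the latter case the total surplus $\lambda L(s-c)$ is even. This is clear if $k$ is odd. If $k$ is even, then $L$ is odd and $s\equiv n\equiv c\pmod2$. So there is a multigraph on $[L]$, possibly with loops, whose degrees are the surpluses. For each of its edges, discard a pair token with the same labels and with difference close to $n/4$. Now (D2) holds.

If $n$ is even and (D3) fails, increase one coordinate in a small class by $1$. This changes the number of odd points by one and the number of odd pairs by $k-2$. Since $(k-1)+(k-2)$ is odd, (D3) now holds, and (D1) and (D2) are unaffected.

The remaining set $V$ omits $O(1)$ tokens. By Lemma~\ref{lattice} and Theorem~\ref{array}, a $V$-array exists. Its rows, with the small and special classes, partition $X$ into $(nL+s)/k=q$ classes. Each regular orbit has only $\lambda$ tokens, and the rows contain no pair from a half orbit. Thus (C1) and (C2) hold. \hfill$\square$

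\begin{corollary}
Fix $L$ and $R$. Let $n$ be sufficiently large, let $n/R\le q<nL$, and let $\lambda_0$ be the least integer satisfying the Peng--Fan bound (\ref{pf}). Then the least $\lambda$ for which an $(n,L,\lambda)_q$-set exists is $\lambda_0$, unless $n$ is even, $\lambda_0$ is odd and $q(\lambda_0L+1)=nL+1$. In that case it is $\lambda_0+1$.
\end{corollary}

\begin{proof}
We have $1\le\lambda_0\le\lceil R\rceil$, so only finitely many values of $\lambda$ are involved. Apply Main Theorem~\ref{main1} to $\lambda_0$ and $\lambda_0+1$.
\end{proof}

The exception cannot occur for odd $L$, since $\lambda_0L+1$ would then be even. In particular, the Lempel--Greenberger bound is attained throughout this range.

\subsection{Proof of Main Theorem~\ref{main2}}

Condition 1) is necessary for every resolvable $S(2,k,v)$. Assume it, and put $n=v-1$ and $u=n/(k-1)$. Then $u\equiv1\pmod k$. Let $H=uG$. If $k$ is even, then $n$ is odd. If $k$ is odd, then $n/2\in H$, and the number of pairs $\pm d$ of odd elements outside $H$ is
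\[
N=\frac{k-1}{2}\Bigl\lfloor\frac u2\Bigr\rfloor.
\]
For odd $k$, condition 2) says exactly that $N$ is even.

Suppose that a $1$-rotational design exists on $G\cup\{\infty\}$. The block through $\infty$ and $0$ is fixed under translation by each of its finite points, so it is $H\cup\{\infty\}$. Blocks avoiding $\infty$ have trivial stabilizers, since $\gcd(k,n)=1$. Representatives of their orbits therefore satisfy (C3). For odd $k$, a block with $j$ odd entries has $j(k-j)$ pairs of odd difference, and this number is even. Hence $N$ is even. (For $k=3$ this is the condition of Phelps and Rosa \cite{PR}.)

Conversely, use $L=1$, $h=k-1$ and a single colour, for which $\lambda_\kappa=1$. Let $V$ consist of all regular tokens except the point token $H$. It has $u-1$ point tokens and $(k-1)(u-1)/2$ pair tokens, so (D1) and (D2) hold. If $n$ is even, then $k$ is odd, and (D3) says that $N$ is even. By Lemma~\ref{lattice} and Theorem~\ref{array}, a $V$-array exists. Its rows satisfy (C3) and (C4), and Lemma~\ref{develop} gives the design. \hfill$\square$

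\section{Resolution of the Cyclic Whist Problem for Large Orders}\label{whist}

In a \emph{game} $(a,b,c,d)$, the pairs $\{a,c\}$ and $\{b,d\}$ are \emph{partners}. The pairs $\{a,b\}$ and $\{c,d\}$ are \emph{opponents of the first kind}, and $\{a,d\}$ and $\{b,c\}$ are \emph{opponents of the second kind}. A \emph{round} for $v=4m$ or $4m+1$ players consists of $m$ disjoint games.

A \emph{whist tournament} is a list of rounds in which any two players are partners once and opponents twice. It is a \emph{triplewhist tournament} if they are opponents once of each kind. It is \emph{$\Z$-cyclic} if the players are $\Z_{4m+1}$ or $\Z_{4m-1}\cup\{\infty\}$, and the rounds are the translates of one initial round.

These tournaments go back to Moore \cite{Moore}. The $\Z$-cyclic ones are known for many primes and products of orders \cite{Bur,AFL}, but the general question has remained open; see the survey \cite{AF}.

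\begin{problem}
For which $v\equiv0,1\pmod4$ is there a $\Z$-cyclic whist tournament on $v$ players?
\end{problem}

\begin{theorem}
A $\Z$-cyclic triplewhist tournament, and hence a $\Z$-cyclic whist tournament, exists for every sufficiently large $v\equiv0,1\pmod4$.
\end{theorem}

\begin{proof}
Take $k=4$ and $L=h=1$, and colour $K_4$ by its three perfect matchings, one for each relation between players. Then each $\lambda_\kappa$ is $1$. The group order $n$ will be odd, so the only profile is $(4;2,2,2)$.

For $v=4m+1$, let $n=v$, and let $V$ consist of all regular tokens except the point $0$. Then $\bt(V)=m(4;2,2,2)$.

For $v=4m$, let $n=v-1$, and first schedule the game $(\infty,0,1,3)$. It uses three points and one difference of each colour. The remaining regular tokens form a set $V$ with $\bt(V)=(m-1)(4;2,2,2)$.

In both cases Theorem~\ref{array} completes an initial round in which each nonzero difference $\pm d$ occurs once in each colour. Its translates contain each pair of finite players once in each relation. In the second case, the translates of $(\infty,0,1,3)$ do the same for the pairs containing $\infty$.
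\end{proof}

\section{Conclusion}

For fixed $L$ and $\lambda$, the least alphabet size of a frequency-hopping sequence set has been found for all large lengths. The proof reduces the problem to an array with prescribed entries and differences, and shows that such an array exists whenever a finite system of counting and parity conditions is met. The same theorem settles the existence of $1$-rotational resolvable Steiner $2$-designs and of $\Z$-cyclic whist tournaments for all large orders.

We have not computed the thresholds, so the proofs do not identify the small exceptions. They also do not cover the case in which $L$ or $\lambda$ grows with $n$.

\end{document}
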